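# The phase transition for random subshifts of finite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an irreducible shift of finite type of entropy $\log\lambda>0$. Keep each word of length $n$ independently with probability $\alpha$, and let $X_\omega$ be the resulting subshift. For every $\alpha>1/\lambda$ we show that, with probability tending exponentially to $1$, $X_\omega$ has a unique irreducible component of positive entropy, of the same period as $X$. This answers a question of McGoff. When $\alpha$ depends on $n$, this probability tends to $1$ if and only if $(\alpha\lambda-1)\lambda^{n/3}\to\infty$. Inside the critical window we compute the limiting probability of zero entropy. At $\alpha=1/\lambda$ it is approximately $0.6997$, for every $X$.

## 1. Introduction

A shift of finite type (SFT) is specified by a finite list of words, so one may choose the list at random and ask what the system typically looks like. We study the model of McGoff [11]. Throughout, $X$ is an irreducible SFT with entropy $\mathbf h(X)=\log\lambda>0$, and $B_n(X)$ is its set of words of length $n$. Under $\mathbb P_\alpha$, each of these words belongs to the random set $\omega$ independently with probability $\alpha$. The SFT $X_\omega$ consists of the points of $X$ all of whose words of length $n$ lie in $\omega$.

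Let $\mathcal Z_n$ be the event that $X_\omega$ has zero entropy, which includes the empty shift. Let $\mathcal W_n$ be the event that $X_\omega$ has exactly one irreducible component of positive entropy and that this component has the same period as $X$.

McGoff showed that $\mathbb P_\alpha(\mathcal Z_n)\to1$ for $\alpha<1/\lambda$, and that $\mathbf h(X_\omega)\to\log(\alpha\lambda)$ in probability for $\alpha>1/\lambda$. His Theorem 1.4 states that $\mathbb P_\alpha(\mathcal W_n)\to1$ for $\alpha$ near $1$, and his Remark 6.5 asks for the threshold $\alpha_*$ of uniqueness. Our first theorem shows that $\alpha_*=1/\lambda$.

**Theorem 1.1.** *For every $\alpha\in(1/\lambda,1]$ there is $c>0$ such that $\mathbb P_\alpha(\mathcal W_n)\ge1-e^{-cn}$ for all large $n$.*

The next theorem determines how closely the threshold may be approached.

**Theorem 1.2.** *For any sequence $(\alpha_n)$ in $[0,1]$,*
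$$\mathbb P_{\alpha_n}(\mathcal W_n)\to1\quad\Longleftrightarrow\quad(\alpha_n\lambda-1)\lambda^{n/3}\to+\infty .$$

Finally, we describe the critical window. Let $N=\kappa_X\lambda^n$, where the constant $\kappa_X>0$ is given by (2.1). For the full shift on $d$ symbols, $N=d^{n+1}/(d-1)^2$.

**Theorem 1.3.** *Suppose that $(\alpha_n\lambda-1)N^{1/3}\to\tau\in\mathbb R$.*

1. *With $\operatorname{Ai}$ the Airy function,*
$$\lim_n\mathbb P_{\alpha_n}(\mathcal Z_n)=\Psi(\tau):=-\frac{2^{-2/3}e^{-\tau^3/6}}{2\pi i}\int_{-i\infty}^{i\infty}\frac{e^{-\tau s}}{\operatorname{Ai}'(-2^{1/3}s)}\,ds .$$
*In particular, $\mathbb P_{1/\lambda}(\mathcal Z_n)\to\Psi(0)\approx0.6997$.*
2. *The number of irreducible components of positive entropy converges in distribution, and so does $N^{1/3}\mathbf h(X_\omega)$. The limit laws depend only on $\tau$.*

Part 1 answers the entropy part of a question of Broderick [3, Question 4.4]. It also corrects [11, Remark 6.2], where the limit at $\alpha=1/\lambda$ is said to be $1$.

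Later work on this model concerns emptiness, entropy, factors and embeddings for $\mathbb Z^d$-shifts [13, 14], finiteness in the subcritical phase [3], and pressure [12]. To our knowledge, the range of uniqueness had not been extended and the critical window had not been identified.

For the binomial random digraph, the window was found by Łuczak and Seierstad [10] and the scaling limit by Goldschmidt and Stephenson [7]; see [4] for prescribed degrees. The function $\Psi$ is due to Dovgal, de Panafieu, Ralaivaosaona, Rasendrahasina and Wagner [5], who computed it for that model. We prove that random SFTs have the same limit, and we take its value from them. We also use Aldous's exploration method [1], Robinson's inclusion–exclusion for acyclic digraphs [16], and the standard devices of sprinkling, planting and branching process duality. The uniqueness argument in [11] follows [2] and relies on uniform expansion. Ours does not, and that property can in fact fail here (Remark 5.1).

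Section 2 collects estimates for paths and branching processes. Section 3 proves Theorem 1.3, and Section 4 proves Theorems 1.1 and 1.2. Section 5 contains remarks.

## 2. Preliminaries

### 2.1. Presentations

Passing to a higher block presentation only shifts $n$ by a constant. We therefore assume that $X$ is the edge shift of an irreducible graph $G$, with adjacency matrix $A_0$ and period $p$. Let $G_n$ be the $n$-block graph, with vertex set $V=B_{n-1}(X)$, edge set $B_n(X)$ and adjacency matrix $A$. Initial and terminal vertices are denoted by $i(\cdot)$ and $t(\cdot)$.

Edges in $\omega$ are *allowed*. A *component* is a strongly connected component of the allowed graph that contains an edge. Components correspond to the irreducible components of $X_\omega$.

A path $\xi$ has length $|\xi|\ge0$ and vertices $\xi_0,\dots,\xi_{|\xi|}$, which may repeat. It is *long* if $|\xi|\ge n$, and its *weight* is $\lambda^{-|\xi|}$. A *cycle* is a simple closed path, regarded as a subgraph. A component has positive entropy exactly when it is not a cycle. An *ear* of a subgraph $H$ is a path of positive length with both ends in $H$, no edges in $H$, and distinct interior vertices outside $H$.

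Let $w_0,v_0$ be positive left and right eigenvectors of $A_0$ with $w_0\cdot v_0=1$. Then $w(x)=\lambda^{1-n}w_0(i(x))$ and $v(x)=v_0(t(x))$ are such eigenvectors for $A$. Set
$$\beta_+=(1-\lambda^{-1})\sum_xw(x)v(x)^2,\qquad\beta_-=(1-\lambda^{-1})\sum_xw(x)^2v(x),\qquad N=\frac1{\beta_+\beta_-}.\tag{2.1}$$
Neither $\beta_+$ nor $\lambda^n\beta_-$ depends on $n$. Thus $N=\kappa_X\lambda^n\asymp|V|$, while $v\asymp1$ and $w\asymp1/N$. A *stationary path* of length $k$ is one drawn from the Parry measure
$$\mu(\xi)=w(\xi_0)\lambda^{-k}v(\xi_k)\asymp\lambda^{-k}/N.$$

We write $\varepsilon=\alpha\lambda-1$. The positive constants $c,C$ do not depend on $n$, and "whp" means with probability tending to $1$. Each statement has a time-reversed version, obtained by transposing $G$.

### 2.2. Counting paths

**Lemma 2.1.**

(a) *The row and column sums of $\lambda^{-k}A^k$ are at most $C$.*

(b) *$\lambda^{-k}A^k(x,y)\le C/N$ for $k\ge n$.*

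(c) *$p^{-1}\sum_{j=0}^{p-1}\lambda^{-k-j}A^{k+j}(x,y)=(1+o(1))v(x)w(y)$, uniformly in $x,y$ and $k\ge2n$.*

(d) *For $a,b\ge0$, there are at most $C\lambda^{a+b}$ pairs of distinct paths of lengths $a,b$ with the same initial and terminal vertices.*

*Proof.* Part (a) follows from the bounds on $v$ and $w$. Parts (b) and (c) follow from Perron–Frobenius theory, since $A^k(x,y)=A_0^{k-n+1}(t(x),i(y))$. Parts (a) and (b) give (d) if one of the paths is long.

A path that is not long is determined by its length and its ends $x,y$. So in the remaining case we may assume $b<a<n$. The words $x$ and $y$ overlap in a word $z$ of length $n-1-b$, and their second overlap forces $z$ to have period $a-b$. There are at most $C\lambda^{a-b}$ choices for $z$, and then at most $C\lambda^b$ for each of $x$ and $y$. ∎

A *diagram* is a finite directed multigraph whose edges carry lengths in $\mathbb Z_{\ge0}$. We call its vertices *nodes* and its edges *segments*. A *realization* maps nodes to vertices of $G_n$ and segments to paths with the prescribed ends and lengths. Its weight is the product of the weights of these paths. Identifying two nodes amounts to adding a segment of length zero. A *bigon* is an undirected circuit formed by two directed routes with common ends, one of which may be empty.

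**Lemma 2.2.** *Consider a diagram with $a$ nodes and $b$ segments. Suppose that deleting some long segments leaves at most one circuit, and that this circuit, if present, is a bigon. Then the realizations in which the two routes of that bigon are distinct paths have total weight at most $C^{a+b}N^{a-b}$.*

*Proof.* By Lemma 2.1(b), each deleted segment contributes at most $C/N$. Each remaining tree contributes $O(N)$ by (a), and the part containing the bigon contributes $O(1)$ by (d) and (a). ∎

A *theta* is a cycle together with one ear. It consists of two distinct paths from some $x$ to some $y$, of lengths $a,b\ge1$, and a path from $y$ to $x$, of length $c\ge0$. Every component of positive entropy contains a theta.

**Lemma 2.3.**

1. *If two distinct cycles share a vertex, their lengths sum to at least $n$.*
2. *Thetas with given lengths $a,b,c$ have total weight at most $C/N$ if $\max(a,b,c)\ge n$. All other thetas together have weight at most $Cn^3\lambda^{-n/4}$.*

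*Proof.* As in [11], part 1 follows from the Fine–Wilf theorem [6]: sequences of periods $a$ and $b$ that agree in $a+b-\gcd(a,b)$ consecutive places are equal.

For part 2, deleting the longest of the three paths leaves weight $O(1)$, by Lemma 2.1(d). If the deleted path is long, it contributes $C/N$. Otherwise it is determined by its ends, and its length is at least $n/4$ by part 1. ∎

### 2.3. Probabilistic framework

Write $S\to S'$ if an allowed path, possibly of length zero, leads from $S$ to $S'$. Put $\Gamma^+(x)=\{y:x\to y\}$ and $\Gamma^-(x)=\{y:y\to x\}$.

We use the Harris (FKG) inequality and Janson's inequality [9, Theorem 2.18]. The latter says that if $Z$ counts the allowed members of a family of edge sets, then $\mathbb P(Z=0)\le\exp(-(\mathbb EZ)^2/\Delta)$. Here $\Delta=\sum\alpha^{|\xi\cup\xi'|}$, summed over ordered pairs of members sharing an edge, including equal pairs.

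For a $[0,1]$-valued function $\phi$ on the vertices of $G$, define
$$g(\phi)(j)=1-\prod_{e:\,i(e)=j}\bigl(1-\alpha\phi(t(e))\bigr),\qquad\theta=\lim_kg^k(\mathbf 1).$$
We lift such functions to $V$ through $x\mapsto t(x)$. The *side edges* at a step of a path are the edges with the same initial vertex as that step, other than the step itself. Let $\Pi(\gamma)$ be the product of $1-\alpha\theta(t(e))$ over all steps of $\gamma$ and their side edges $e$.

**Lemma 2.4.** *The following hold uniformly in $\alpha\in(1/\lambda,1]$.*

1. *An allowed self-avoiding path of length $k$ starts at a given vertex of $G_n$ with probability at most $C(\varepsilon+1/k)$.*
2. *$c\varepsilon\le\theta\le C\varepsilon$.*
3. *For each $\delta>0$ there is $C_\delta$ such that $g^k(C_\delta(\alpha\lambda)^{-k}\theta)\ge(1-\delta)\theta$ whenever $(\alpha\lambda)^k\ge C_\delta$.*
4. *$\sum_\gamma\alpha^\ell\,\Pi(\gamma)\le Ce^{-c\varepsilon\ell}$, where $\gamma$ runs over the paths of length $\ell$ in $G$.*

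*Proof.* Let $G$ have $d$ vertices. Since $\lambda>1$, one of them has out-degree at least $2$.

By induction and Harris's inequality, the probability in part 1 is at most $g^k(\mathbf1)$. This sequence decreases, so its coordinates are within a factor $\alpha^{-d}$ of each other. Hence $b_k=w_0\cdot g^k(\mathbf1)$ satisfies $b_{k+1}\le(1+\varepsilon)b_k-cb_k^2$. This gives $b_k\le C(\varepsilon+1/k)$, which proves part 1 and the upper bound in part 2.

The inequality $1-\prod(1-x_e)\ge\sum x_e/(1+\sum x_e)$ gives $g(av_0)\ge\frac{(1+\varepsilon)a}{1+Ca}v_0$. Iterating,
$$g^j(av_0)\ge\bigl((\alpha\lambda)^{-j}/a+C/\varepsilon\bigr)^{-1}v_0 .$$
This completes part 2 and shows that $g^j((\alpha\lambda)^{-j}\theta)\ge c\theta$ for all $j$.

Now perform percolation on the tree of paths from a vertex of $G$. Let $Y_j$ count the nodes at depth $j$ that lie on infinite retained rays from the root. The survival probability is $\theta$, and $g^j(x\theta)=1-\mathbb E(1-x)^{Y_j}$ for $x\in[0,1]$. Given survival, these nodes form a multitype branching process without deaths, and $Y_d\ge2$ with probability at least $\alpha^{d+1}(\min\theta)^2/\max\theta\ge c\varepsilon$. Therefore
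$$g^d(x\theta)\ge\bigl(x+c\varepsilon x(1-x)\bigr)\theta.$$
So $O_\delta(1/\varepsilon)$ iterations carry $c\theta$ above $(1-\delta)\theta$, which proves part 3. Finally, summing over paths from the root,
$$\sum_\gamma\alpha^\ell\,\Pi(\gamma)\,\theta(t(\gamma))=\mathbb P(Y_\ell=1)\le(1-c\varepsilon)^{\lfloor\ell/d\rfloor}\max\theta,$$
which proves part 4. ∎

By monotonicity, part 1 holds for all $\alpha$ with $|\varepsilon|$ in place of $\varepsilon$.

## 3. Critical phase

In this section $\Lambda=N^{1/3}$ and $\varepsilon\Lambda\to\tau$. Constants may depend on $\tau$. For subgraphs with $O(\Lambda)$ edges, the probability of being allowed is comparable to the weight.

We use only Lemmas 2.1, 2.2, 2.3(2) and 2.4(1), the orders of magnitude following (2.1), and the facts that $n\asymp\log N$ and $\alpha^n\to0$. These also hold for the complete digraph with loops on $N'$ vertices, where we take
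$$\lambda=N',\quad v=1,\quad w=1/N',\quad p=1,\quad n=\lceil\log N'\rceil.$$
Indeed, $N\sim N'$, we have $\lambda^{-k}A^k(x,y)=1/N'$ for all $k\ge1$, and $g(x)=1-(1-\alpha x)^{N'}\le(1+\varepsilon)x-cx^2$. **The whole section therefore applies to that graph too.** This will identify the limit.

### 3.1. The shape of the components

**Lemma 3.1.** *The number of vertices on allowed cycles, divided by $\Lambda$, is tight.*

*Proof.* The expected number of vertices reached from $x$ within $\Lambda$ steps is $O(\Lambda)$. With Lemma 2.4(1), this gives, for $M\ge1$,
$$\mathbb P(|\Gamma^+(x)|\ge\Lambda^2)\le C/\Lambda,\qquad\mathbb E\min(|\Gamma^+(x)|,M\Lambda^2)\le CM\Lambda .$$
If some $x$ has both $|\Gamma^\pm(x)|\ge M\Lambda^2$, then at least $M\Lambda^2$ vertices $y$ have $|\Gamma^+(y)|\ge\Lambda^2$. This has probability at most $C/M$. By time reversal, it remains to count the vertices $x$ on allowed cycles with $|\Gamma^+(x)|<M\Lambda^2$.

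Cycles of length at most $n$ contribute $O(n)$ in expectation. For any other $x$, explore $\Gamma^+(x)$ breadth first, and let $y$ be the vertex $n$ steps before the end of a shortest allowed cycle from $x$. When the generation of $y$ has just been found, the last $n$ edges of this cycle are unrevealed. For each vertex found, the conditional probability of such a return is at most $\alpha^nA^n(y,x)\le C/N$. The expected count is thus at most $|V|\cdot CM\Lambda/N\le CM\Lambda$. ∎

A *split* is a node of in-degree $1$ and out-degree $2$, and a *merge* is the reverse. A *kernel* is a strongly connected multigraph all of whose nodes are splits or merges. It has $j$ splits, $j$ merges and $3j$ edges, for some $j\ge1$. Given $J,\delta,M$, call a subgraph *regular* if it is a subdivision of a kernel with $j\le J$ and all its segments have lengths in $[\delta\Lambda,M\Lambda]$.

We will use the following estimate twice. Fix a disjoint union of kernels, with $2j$ nodes in all and segment lengths at least $3n$. Consider realizations in which the two edges leaving each split differ, as do the two entering each merge. Their weight is at most $C^jN^{-j}$. Now add a segment of prescribed length between two prescribed positions, which is either an ear or an identification of distinct positions. Then
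$$\text{the total weight is }O(N^{-j-1}).\tag{3.1}$$
To see this, subdivide at the two positions and delete all long pieces of the old segments. Every old segment is cut. At most one circuit remains, and it contains at most one node of the kernels. Its direction can change only at that node and at the two positions, so it is a bigon. Its routes are distinct by our assumptions, and Lemma 2.2 applies.

**Lemma 3.2.** *For each $\eta>0$ there are $J,\delta,M$ such that, for large $n$, all components of positive entropy are regular with probability at least $1-\eta$.*

*Proof.* By Lemma 3.1, we may choose $M$ and consider only components with at most $M\Lambda$ vertices. Each is built by a sequence $H_1\subset H_2\subset\cdots$ that starts with a theta and adds one ear at a time.

Count kernels by matching half-edges at labelled splits and merges. The expected number of allowed regular subgraphs with $J$ splits and at most $M\Lambda$ vertices is then at most
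$$C_M\,\frac{(3J)!}{(J!)^2}\cdot\frac{(2M\Lambda)^{3J}}{(3J)!}\cdot C^JN^{-J}.$$
We choose $J$ to make this small, independently of $\delta$.

It remains to exclude a first irregular $H_j$ with $j\le J$. If $j=1$, one of its three lengths is below $\delta\Lambda$, and Lemma 2.3(2) applies. If $j>1$, the last ear is shorter than $\delta\Lambda$, or one of its ends lies within $\delta\Lambda$ of a node or of the other end along a segment. This leaves $O(\delta N)$ choices for its ends and length, and (3.1) applies. In both cases the expected number is at most $C_{M,J}\delta+o(1)$. Take $\delta$ small. ∎

### 3.2. Exploration from planted paths

Let $B$ be a standard Brownian motion and put $Z(s)=B(s)+\tau s-s^2/2$.

**Proposition 3.3.** *Take a fixed number of stationary paths, independent of each other and of $\omega$, whose lengths divided by $\Lambda$ have positive limits. Divide them into groups $H_1,\dots,H_h$, where $H_a$ has total length $(L_a+o(1))\Lambda$. Let $T_a$ be the first time $Z$ hits $-(L_1+\dots+L_a)$. The probability that no allowed ear of $H=\bigcup H_a$ leads from any $H_a$ to any $H_b$ with $b\ge a$ tends to*
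$$\mathbb E\exp\Bigl(-\sum_aL_aT_a\Bigr).$$

*Proof.* **Step 1: the exploration.** By Lemma 2.2, the paths are self-avoiding and disjoint except with probability $O(\Lambda^2/N)$. In the exceptional case we do not explore.

We grow a forest $\mathcal T$, directed away from its roots, starting from $H$. Stage $a$ begins with the vertices of $H_a$ as its *frontier*. In each generation we reveal the edges outside $H$ that leave the frontier. The vertices outside $\mathcal T$ reached by the allowed ones form the new frontier, and each is attached to $\mathcal T$ by one such edge. The other allowed revealed edges are *collisions*.

If every stage runs until its frontier is empty, the event in the proposition is the following:
$$\text{for each }b,\text{ no collision ends in }H_b\text{ during stages }1,\dots,b.\tag{3.2}$$
We truncate as follows. Fix a large $K$ and let $m=n^2$. Each stage consists of its first generation and then $\lceil K\Lambda/m\rceil$ *blocks* of $m$ generations, after which its frontier is discarded. We let $n\to\infty$ and then $K\to\infty$.

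**Step 2: first estimates.** To count tuples of vertices of $\mathcal T$, attach them one at a time to the diagram formed by $H$. A branch is specified by its point of attachment and its length. So each vertex gives $O(\Lambda^2)$ choices, or $O(\Lambda)$ if it lies in $H$ or in a prescribed generation.

By Lemma 2.2, each such diagram has $O(1)$ copies in $\mathcal T$ in expectation. Identifying the ends of two distinct routes from roots multiplies this bound by $1/N$, since it either joins two trees or creates a bigon. It follows that:

- each frontier $F$ has $\mathbb E|F|^2=O(\Lambda^2)$;
- each generation has $O(1)$ collisions in expectation;
- of these, $O(1/\Lambda)$ end in $H$ or in a prescribed generation.

By Lemma 2.1(c) and Chebyshev's inequality, a bounded function $f$ on edges satisfies $\sum_{e\in H_a}f(e)=L_a\Lambda\sum_e\mu(e)f(e)+o_P(\Lambda)$. For $f(xy)=v(x)-v(y)/\lambda$ the $\mu$-mean is $\beta_+$. Hence the frontier $F$ after the first generation of stage $a$ satisfies
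$$v(F):=\sum_{x\in F}v(x)=(L_a+o_P(1))\beta_+\Lambda.\tag{3.3}$$
Taking $f(xy)=N(w(y)-w(x)/\lambda)$ gives
$$\sum_{xy\notin H,\ y\in H_b}w(x)/\lambda=(L_b+o_P(1))\beta_-\Lambda.\tag{3.4}$$

**Step 3: one block.** At the start of a block, let $\mathcal F$ be the past, $F$ the frontier and $Q=v(F)$. Let $\partial$ be the set of edges of $G_n$ outside $\mathcal T$ that end in $\mathcal T$, and put $\Phi=\mu(\partial)$.

Mark each path of length $1,\dots,m$ from $F$ independently with probability $\alpha$. Let $\mathcal B$ be the branching process of paths all of whose nontrivial initial parts are marked. We couple it with $\omega$ as follows. A path that runs in $\mathcal T$ until its last edge is marked exactly when that edge is allowed, and all other marks are fresh. Thus $\mathcal B$ consists of the new part of $\mathcal T$, the collisions, and the descendants of collisions.

Call a member of $\mathcal B$ *late* if its length exceeds $4n$. For $f\ge0$ put $\langle f\rangle=\sum_{xy}\lambda^{-1}w(x)f(xy)$. By Lemma 2.1(c), uniformly in $f$,
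$$\mathbb E\Bigl[\sum_{\xi\text{ late}}f(\text{last edge of }\xi)\Bigm|\mathcal F\Bigr]=(1+o(1))\,mQ\langle f\rangle.\tag{3.5}$$

Suppose $f$ is bounded. Its sum over the edges added to $\mathcal T$ in the block differs from the sum in (3.5) by $O(n\Lambda+m^2)=o(m\Lambda)$ in $L^1$, and has second moment $O(m^2\Lambda^2)$. There are $O(\Lambda/m)$ blocks. Doob's inequality therefore gives, uniformly over the ends of blocks,
$$\sum_{e\in\mathcal T}f(e)=\langle f\rangle\sum_{\text{blocks}}mQ+o_P(\Lambda^2).\tag{3.6}$$

A *hit* is a late path whose last edge is in $\partial$. A collision that is not a hit occurs in the first $4n$ generations of the block or ends at a vertex added during the block. By Step 2, the expected number of these is $O(n)$, of which $O(n/\Lambda)$ end in $H$. Call a hit *false* if it is not a collision. We claim that
$$\begin{aligned}\mathbb E\#\{\text{false hits}\}&\le m^{C}/\Lambda,\\ \mathbb E\#\{\text{false hits in }H\}+\mathbb E\#\{\text{pairs of hits in }H\}&\le m^{C}/\Lambda^2.\end{aligned}\tag{3.7}$$

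A false hit runs from some $u\in F$ to some $z\in\mathcal T$. At an earlier position $x$ it collides with a vertex $y\in\mathcal T$ whose generation is no later than that of $x$. Let $b$ be the position where the route to $y$ leaves the hit, with $b=u$ if $y$ does not descend from $u$. The diagram has two identifications. One of the pieces $[u,b]$, $[b,x]$, $[x,z]$ is long, and we delete it.

- Deleting $[x,z]$ leaves a forest with the single identification of $x$ and $y$.
- Deleting $[b,x]$ leaves a forest in which $[x,z]$ grows from $y$, with a single identification at $z$.
- Deleting $[u,b]$ leaves only the bigon from $b$ to $x=y$ as a circuit.

The routes are distinct in each case, since exactly one of them ends with an edge outside $\mathcal T$. So each diagram contributes $O(N^{-2})$. There are at most $m^C\Lambda^5$ diagrams, or $m^C\Lambda^4$ if $z\in H$.

Now consider two hits in $H$. If one extends the other, the longer is false. If they have different starts, or one continues for at least $n$ steps after they separate, delete that branch, which leaves one identification. Otherwise delete their long common part. Since $H$ consists of paths, any remaining circuit is a bigon. There are at most $m^C\Lambda^4$ diagrams, each contributing $O(N^{-2})$. This proves (3.7).

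Apply (3.5) with $f(xy)=v(y)\mathbf1_\partial(xy)$, so that $\langle f\rangle=\Phi$. The trees of $\mathcal B$ are conditionally independent, and each has expected size $O(m^2)$ given the presence of any one path. So the conditional variance of the sum is at most $Cm^2$ times its conditional mean. Also $\mathbb E(Q\Phi)=O(1)$ by Step 2. Doob's inequality and (3.7) now give, uniformly over the ends of blocks,
$$\sum_{\text{collisions }e}v(t(e))=\sum_{\text{blocks}}mQ\Phi+o_P(\Lambda).\tag{3.8}$$
The same bounds show that whp, throughout the exploration, the collisions in $H$ are exactly the hits in $H$. By (3.4), (3.5) and (3.7),
$$\mathbb P(\text{the block has a hit in }H_b\mid\mathcal F)=mQ\,\beta_-\Lambda L_b\tag{3.9}$$
up to errors whose absolute values sum to $o_P(1)$.

**Step 4: the limit.** Use the clock $s=(\beta_+\Lambda^2)^{-1}\sum_{\text{blocks}}mQ$. Its increments are predictable and uniformly $o_P(1)$. Since $\beta_+\beta_-\Lambda^3=1$, the right side of (3.9) is $L_b$ times the clock increment. Moreover,
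$$\Phi=\sum_{xy\in\mathcal T}v(y)\bigl(w(y)-w(x)/\lambda\bigr)+O(1/N).$$
The summand $f$ has $\langle f\rangle=\beta_-$, so (3.6) applied to $Nf$ gives $\Lambda\Phi=s+o_P(1)$.

Let $\mathcal M=\sum(\mathbf1_{e\in\omega}-\alpha)v(t(e))$, summed over the edges revealed in blocks. By (3.5) with $f(xy)=(1-\alpha)v(y)^2$, a block increment has conditional variance $\beta_+mQ$, up to $o(m\Lambda)$ in $L^1$. By the Burkholder–Rosenthal inequality, its fourth moment is $O(m^2\Lambda^2)$.

Thus $\mathcal M/(\beta_+\Lambda)$ satisfies the Lindeberg condition and has predictable variation $s+o_P(1)$. The hits in $H_b$ have compensator $L_bs+o_P(1)$, and simultaneous hits are negligible. Continue these processes independently after the exploration ends. By the limit theorem for triangular arrays with deterministic limiting characteristics [8, §VIII.2], they converge jointly to a Brownian motion $B$ and Poisson processes of rates $L_b$, all independent.

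In one generation, $v(F)$ changes by $\varepsilon v(F)$, plus the increment of $\mathcal M$, minus the sum of $v(t(e))$ over collisions. Suppose the stages before $a$ have died out. Then (3.3), (3.6) and (3.8) give, uniformly during stage $a$,
$$q:=\frac Q{\beta_+\Lambda}=L_1+\dots+L_a+\frac{\mathcal M}{\beta_+\Lambda}+\tau s-\frac{s^2}2+o_P(1).$$

Couple so that the convergence to $B$ is locally uniform. Since $q\ge0$ and $Z$ crosses each level as soon as it hits it, the clock cannot pass $T_a+o_P(1)$ during this stage. Hence, with probability tending to $1$ as $K\to\infty$, some block in the first half of the stage starts with $q\le K^{-1/2}$. By Lemma 2.4(1), the stage then dies out with probability $1-O(K^{-1/2})$. When it does, $q=0$, so the clock reads $T_a+o_P(1)$.

By induction, this holds for all stages. In the limit, (3.2) says that the $b$th Poisson process has no point in $[0,T_b]$, for each $b$. This has the stated probability. ∎

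### 3.3. Proof of Theorem 1.3

Fix $x\ge0$ and $J,\delta,M$. Let $R$ count the regular components of entropy greater than $x/\Lambda$. Disjoint subgraphs are allowed independently, so the factorial moments satisfy $\mathbb E(R)_k\le C^k$. We show that they converge to limits that do not depend on $X$.

Let $H^1,\dots,H^k$ be disjoint regular subgraphs with union $H$. Write $i\leadsto i'$ if an allowed ear of $H$ leads from $H^i$ to $H^{i'}$. This relation does not depend on the states of the edges of $H$. The $H^i$ are all components exactly when $H$ is allowed and $\leadsto$ is acyclic, where loops count as cycles. We have
$$\mathbf1\{\leadsto\text{ is acyclic}\}=\sum_{(I_1,\dots,I_h)}(-1)^{k-h}\,\mathbf1\{\text{no arrow from }I_a\text{ to }I_b\text{ for }b\ge a\},\tag{3.10}$$
summed over ordered partitions of $\{1,\dots,k\}$. This follows by induction. The set $I_1$ must be a nonempty set of sinks, deleting sinks does not affect acyclicity, and $\sum(-1)^{|I_1|-1}=1$ if a sink exists.

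Fix the kernels, with $2j$ nodes in all. By (3.1), we may include the noninjective realizations considered there, at relative cost $O(\Lambda^2/N)$. Trim each end of each segment by an independent uniform number of edges in $\{3n,\dots,3n+p-1\}$, and call what remains its *core*.

Fix the cores, sum over the trimmed parts, and average over their lengths using Lemma 2.1(c). A split contributes
$$\sum_zw(z)\sum_{y\ne y'}\lambda^{-2}A(z,y)A(z,y')v(y)v(y')=\beta_+,$$
and a merge contributes $\beta_-$. The resulting weight is
$$(1+o(1))\,N^{-j}\prod_{\text{cores }\gamma}\mu(\gamma).\tag{3.11}$$
So the cores are asymptotically independent stationary paths.

Whp, replacing $H$ by its cores does not change $\leadsto$. Indeed, a change requires one of two events. The first is that $\omega$ allows an entire trimmed part, which has probability $O(\alpha^n)$. The second is that an allowed ear of $H$ has an end at one of the $O(n)$ vertices outside the cores. By (3.1), such ears of length at most $\Lambda$ have expected number $O(n\Lambda^2/N)$. By Lemma 2.4(1) and its reversal, longer ones occur with probability $O(n/\Lambda)$.

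Thus Proposition 3.3 applies to each term of (3.10). The factor $N^{-j}$ in (3.11) turns the sum over the $3j$ lengths into an integral. By dominated convergence,
$$\mathbb E(R)_k\to\sum_{K_1,\dots,K_k}\frac1{\prod_i|\operatorname{Aut}K_i|}\int e^{\tau\sum_e\ell_e}\sum_{(I_1,\dots,I_h)}(-1)^{k-h}\,\mathbb E\,e^{-\sum_aL_aT_a}\,d\ell .$$
Here the $K_i$ are kernels with at most $J$ splits, and $L_a$ is the total length of the kernels indexed by $I_a$. The integral is over lengths in $[\delta,M]$ for which each $K_i$ has entropy greater than $x$. Entropy is continuous and homogeneous of degree $-1$ in the lengths, so this region has null boundary.

The limit does not involve $X$. By the method of moments and Lemma 3.2, the number of all components of entropy greater than $x/\Lambda$ has a limit law depending only on $\tau$ and $x$. Lemma 3.2 also shows that $\Lambda\mathbf h(X_\omega)$ is tight. This proves part 2.

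The same limits hold for the complete digraph. By Lemma 3.2, its components of positive entropy whp contain no loops, so loops may be deleted. Finally, it is proved in [5] that the probability that all strong components of the binomial digraph $D(N',(1+\tau N'^{-1/3})/N')$ are single vertices or cycles tends to $\Psi(\tau)$, and that $\Psi(0)\approx0.6997$. This proves part 1. ∎

## 4. Supercritical phase

In this section $\tau=\tau_n=\varepsilon N^{1/3}\to\infty$. Put
$$L=\lceil C_0(n+1/\varepsilon)\log\tau\rceil,\qquad L'=p\lceil1/\varepsilon\rceil,$$
where $C_0$ is large enough that $(\alpha\lambda)^{-L/2}+2^{-L/2n}\le\tau^{-3}$. Since $\tau^3\le CN$, we have $L^3/N\le\tau^{-3+o(1)}$.

### 4.1. Connecting two sets

Let $F^+,F^-\subset V$ each have size $T\ge1/\varepsilon$. Let $\mathcal P$ be the set of paths from $F^+$ to $F^-$ with length in $[L,L+L')$. By Lemma 2.1(c), its weight is of order $T^2L'/N$.

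For a path $\xi$, consider the paths of length at most $2L$ that use no edge of $\xi$. Define:

- $I(\xi)$, the weight of those from $F^+$ to a vertex of $\xi$;
- $I'(\xi)$, the weight of those from a vertex of $\xi$ to $F^-$;
- $D(\xi)$, the sum over positions $i,j$ of the weight of those from $\xi_i$ to $\xi_j$, where the trivial path is omitted if $i=j$.

If $D(\xi)<1$, then $\xi$ is self-avoiding. A bar denotes the weighted average over $\mathcal P$.

**Lemma 4.1.** *If $\bar I,\bar I'\le U$ and $\bar D\le1/20$, then $\mathbb P(F^+\not\to F^-)\le\exp(-c\varepsilon T/U^2)$.*

*Proof.* Retain the paths with $I,I'\le10U$ and $D\le1/2$. They carry at least half the weight of $\mathcal P$. So the number $Z$ of allowed retained paths has $\mathbb EZ\ge c(\alpha\lambda)^LT^2L'/N$.

Fix a retained $\xi$. A retained $\xi'$ sharing an edge with it has the form $\pi_0\sigma_1\pi_1\cdots\sigma_j\pi_j$, where the $\sigma_i$ are its maximal runs of edges in $\xi$. Since $(\alpha\lambda)^{L'}\le C$,
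$$\alpha^{|\xi'\setminus\xi|}\le C(\alpha\lambda)^L\prod_i\lambda^{-|\pi_i|}\prod_i(\alpha\lambda)^{-|\sigma_i|}.$$
We sum the double product over $\xi'$.

Suppose some $\pi_i$ is long. First choose the other pieces $\pi_{i'}$, whose total weight is at most $CU^22^{-j}$. Next choose the lengths of the runs adjacent to $\pi_i$, each of which contributes at most $C/\varepsilon$. This determines the ends of $\pi_i$, except for $T$ choices of an end in $F^\pm$ if $i\in\{0,j\}$. At most $L'$ lengths remain for $\pi_i$, each contributing $C/N$. The total is at most
$$\frac{CU^2L'}N\sum_j2^{-j}\Bigl(\frac T\varepsilon+\frac j{\varepsilon^2}\Bigr)\le\frac{CU^2L'T}{\varepsilon N}.$$

If no $\pi_i$ is long, then $\sum|\sigma_i|\ge L/2$ or $(j+1)n\ge L/2$. The $\pi_i$ determine $\xi'$, so these terms total at most $CU^2\tau^{-3}$. This satisfies the same bound, since $L'T/(\varepsilon N)\ge\tau^{-3}$.

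Hence $\Delta\le CU^2(\mathbb EZ)^2/(\varepsilon T)$, and Janson's inequality applies. ∎

**Corollary 4.2.**

1. *For fixed $\alpha>1/\lambda$, any two sets of size $n^{10}$ satisfy $\mathbb P(F^+\not\to F^-)\le e^{-cn^2}$.*
2. *Let $\zeta,\zeta'$ be stationary paths of length $k\in[1/\varepsilon,L]$, independent of each other and of $\omega$. Then $\mathbb P(\zeta\not\to\zeta')\le e^{-c\varepsilon k}+\tau^{-2}$ for large $n$.*

*Proof.* In part 1, $L=O(n^2)$, and $I,I'\le CL^2$ by Lemma 2.1(a). The positions $i,j$ in $D(\xi)$ cut $\xi$ into three pieces, one of which is long. Delete that piece at cost $C/N$. What remains is a tree containing a node restricted to $F^+$ or $F^-$, and possibly a separate part containing a bigon. Its weight is $O(T)$. Summing over positions and lengths gives $\bar D\le CL^3/T=o(1)$, and Lemma 4.1 applies.

In part 2, let $F^\pm$ be the two vertex sets. Both paths are self-avoiding except with probability $O(k^2/N)$, and all expectations below are restricted to this event. A given vertex lies in $F^\pm$ with probability $O(k/N)$. Lemma 2.2 therefore gives $\mathbb E\bar D\le CL^3/N$.

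To bound $\bar I$, suppose that $\xi$ starts at $\zeta_a$ and that $\pi$ leads from $\zeta_b$ to $\xi_i$. Compare the routes $\zeta[0,a]\,\xi[0,i]$ and $\zeta[0,b]\,\pi$. By Lemma 2.2, the terms in which they differ contribute $O(kL^2/N)$ to $\mathbb E\bar I$.

If the routes agree, then either $i=0$ and $\pi=\zeta[b,a]$, or $\pi$ is trivial and $\xi$ follows $\zeta$ for $i$ steps. The first case contributes at most $\sum_j\lambda^{-j}$. The second occurs for a weighted proportion at most $C\lambda^{-\min(i,L-n)}$ of $\mathcal P$. So these terms contribute at most $C$, deterministically.

The bound for $\bar I'$ is symmetric. By Markov's inequality, Lemma 4.1 applies with $U=C$ outside an event of probability $O(L^3/N)$. ∎

### 4.2. Away from the threshold

**Proposition 4.3.** *If $\alpha_n\to\alpha_\infty\in(1/\lambda,1]$, then $\mathbb P_{\alpha_n}(\mathcal W_n)\ge1-e^{-cn}$ for large $n$.*

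*Proof.* Choose $\alpha'\in(1/\lambda,\alpha_\infty)$ such that
$$(\alpha_\infty/\alpha')\,e^{-c(\alpha'\lambda-1)}<1,\tag{4.1}$$
with $c$ as in Lemma 2.4(4). Couple $\omega'\subset\omega$, where $\omega'$ has parameter $\alpha'$. Let $T=n^{10}$. Call $x$ *out-rich* if it reaches at least $T$ vertices in $\omega'$, and define *in-rich* in the same way.

**Step 1.** *Except with probability $e^{-cn^2}$, every out-rich vertex reaches every in-rich vertex in $\omega$.*

Fix $x$ and $y$. Explore $\omega'$ forward from $x$ and backward from $y$, stopping at sets $F^+$ and $F^-$ of size $T$. We may assume that they exist and are disjoint. Only *boundary* edges, meaning those that start in $F^+$ or end in $F^-$, have been revealed. Conditionally, all edges are independent. Boundary edges lie in $\omega$ with probability at least $\eta=(\alpha_\infty-\alpha')/2$, and the others with probability at least $\alpha'$. By monotonicity, we may take these probabilities to be exactly $\eta$ and $\alpha'$.

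Let $f$ be the probability of $F^+\not\to F^-$ given the non-boundary edges. Choose $J$ with $1-(1-\eta)^J\ge\alpha'$. Superpose $J$ independent samples of the edges starting in $F^+$ and $J$ independent samples of the other boundary edges. A shortest connection uses at most one edge of each kind. So failure to connect in the superposition is an intersection of $J^2$ decreasing events, each of conditional probability $f$. The inequalities of Jensen and Harris give
$$(\mathbb Ef)^{J^2}\le\mathbb Ef^{J^2}\le\mathbb P_{\alpha'}(F^+\not\to F^-)\le e^{-cn^2},$$
by Corollary 4.2(1). Now sum over $x$ and $y$.

**Step 2.** *Except with probability $e^{-cn}$, every allowed cycle of length at least $n/10$ contains an out-rich vertex.*

It suffices to consider $\gamma$ that is either a cycle of length $\ell\in[n/10,n^2]$ or a self-avoiding path of length $\ell=n^2$. Write $\gamma_i=x_{i+1}\cdots x_{i+n-1}$. Extend $x$ periodically, with period $\ell'=\ell$ for a cycle and $\ell'=\ell+n-1$ for a path. The extension need not lie in $X$.

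Let $k=\lceil\log^2n\rceil$. Call $i$ *isolated* if $x_{i+k}\cdots x_{i+n-1}$ occurs only once per period. Let $h_j$ be the Shannon entropy of the $j$-block of $x$ at a uniform position. This sequence is concave, with $h_0=0$ and $h_j\le\log\ell'$. Hence
$$h_{n-1}-h_{n-k}\le\frac{k\log\ell'}{n-1}=o(1).$$
A non-isolated position whose $(n-1)$-block occurs once contributes at least $(\log2)/\ell'$ to this difference, and no position contributes negatively. The $(n-1)$-block occurs once at every position of a cycle, and at all but $n$ positions of a path. So all but $o(\ell)$ positions are isolated, uniformly in $\gamma$.

At each isolated $i$, consider the tree of paths of length at most $k$ that begin with a side edge. An edge at depth $a$ is a word
$$x_{i+a}\cdots x_{i+n-1}\,y_1\cdots y_a,\qquad y_1\ne x_{i+n}.$$
Suppose it equals another such word of depth at most $a$, or an edge of $\gamma$. The isolated block then forces both words to be aligned with $x$ at the same position. The first disagreement with $x$ determines $a$ and $i$, and an edge of $\gamma$ has no disagreement. So all edges of these trees are distinct and lie outside $\gamma$.

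The trees therefore carry independent branching processes. Let $\theta'$ and $\Pi'$ refer to the parameter $\alpha'$. Since $T=o((\alpha'\lambda)^k)$, Lemma 2.4(3) shows that a side edge $e\in\omega'$ leads to at least $T$ vertices at depth $k$ with probability at least $\theta'(t(e))-o(1)$. As $\alpha'<1$, the factors of $\Pi'$ are bounded below, and so
$$\mathbb P(\gamma\text{ is allowed and has no out-rich vertex})\le e^{o(\ell)}\alpha_n^\ell\,\Pi'(\gamma).$$

A rooted cycle is determined by the $\ell$ symbols it appends. A path is determined by these symbols and its first vertex. By Lemma 2.4(4) and (4.1), the sum over $\gamma$ is at most $\sum_{\ell\ge n/10}e^{-c\ell}+CNe^{-cn^2}$. This proves Step 2.

**Step 3.** By Steps 1 and 2 and time reversal, all allowed cycles of length at least $n/10$ lie in one component, except with exponentially small probability. By Lemma 2.3(1), every component of positive entropy contains such a cycle. This gives uniqueness.

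For existence and the period we argue as in [11]. Let $a$ be a multiple of $p$ within $p$ of $n/4$. There are at least $c\lambda^a/a$ cycles of length $a$, and they are disjoint by Lemma 2.3(1). So one of them is allowed except with probability $\exp(-c(\alpha_n\lambda)^a/a)$. The same holds for length $a+p$. The component containing both cycles has positive entropy and period $p$. ∎

Theorem 1.1 is the case of constant $\alpha_n$.

### 4.3. Near the threshold

**Proposition 4.4.** *If $\varepsilon\to0$ and $\tau\to\infty$, then $\mathbb P_{\alpha_n}(\mathcal W_n)\to1$.*

*Proof.* **Step 1: planting a cycle.** Choose a multiple $a$ of $p$ uniformly in $[L,2L]$. Then choose uniformly one of the $\operatorname{tr}A^a\sim p\lambda^a$ closed paths of length $a$. Define $D$ as in Section 4.1, with positions taken modulo $a$. One of the two arcs between any two positions is long, so Lemma 2.2 gives $\mathbb ED\le CL^3/N$. Thus $D\le1/\tau$ whp.

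Condition on this event, and call the resulting cycle $\chi$. We take it independent of $\omega$. Its law $\nu$ as an unrooted cycle satisfies $\nu(\chi)\le C\lambda^{-|\chi|}$.

The law of $\omega\cup\chi$ has density $Y=\sum_\chi\nu(\chi)\alpha^{-|\chi|}\mathbf1_{\chi\subset\omega}$ with respect to $\mathbb P_\alpha$. A cycle $\chi'\ne\chi$ that shares an edge with $\chi$ is determined by the sequence of its maximal runs outside $\chi$. Therefore
$$\mathbb EY^2=\sum_{\chi,\chi'}\nu(\chi)\nu(\chi')\alpha^{-|\chi\cap\chi'|}\le1+C(\alpha\lambda)^{-L}+C\sum_{j\ge1}\tau^{-j}=1+o(1).$$
So planting $\chi$ changes the law of $\omega$ by $o(1)$ in total variation.

The same is then true of planting any fixed number $J$ of independent cycles. Their lengths have greatest common divisor larger than $p$ with probability at most $\sum_{q\ge2}\min(2/3,4/q)^J+o(1)$, and this sum tends to $0$ as $J\to\infty$. Hence
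$$\text{whp the lengths of the allowed cycles of length at least }L\text{ have gcd }p.\tag{4.2}$$

**Step 2: most paths reach $\chi$.** We have $\varepsilon n=o(\log\tau)$. This is clear when $\varepsilon\le1/n$, and otherwise $\log\tau\ge cn$. So we can choose $\ell=\ell_n$ with
$$\ell/n\to\infty,\qquad\varepsilon\ell\to\infty,\qquad\varepsilon\ell=o(\log\tau).$$
Let $\gamma$ be an independent stationary path of length $\ell$. We claim that
$$\mathbb P(\gamma\not\to\chi)\le C(\alpha\lambda)^{-\ell}e^{-c\varepsilon\ell}.\tag{4.3}$$
The right side is $\tau^{-o(1)}$, so errors of order $\tau^{-c}$ may be ignored. In particular, we may assume that $\gamma$ is self-avoiding.

Let $k=\lceil\varepsilon^{-1}\log\tau\rceil$, and let $F_j$ be the set of vertices at allowed distance $j$ from $\gamma$. By Lemma 2.1(b), the law of the first $k+1$ steps of $\chi$ is at most $C\mu$. Corollary 4.2(2) then gives $\mathbb P(\zeta\not\to\chi)\le C\tau^{-c}$ for a stationary path $\zeta$ of length $k+1$.

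Each vertex of $F_{k+1}$ ends an allowed self-avoiding path $\zeta$ of length $k+1$ from $\gamma$, and $\gamma\not\to\chi$ implies $\zeta\not\to\chi$. By Harris's inequality,
$$\mathbb E\bigl[|F_{k+1}|;\ \gamma\not\to\chi\bigr]\le\frac{C\ell}N\sum_\zeta\alpha^{k+1}\,\mathbb P(\zeta\not\to\chi)\le C\ell(\alpha\lambda)^k\tau^{-c}.$$
By Markov's inequality, it remains to bound $\mathbb P(|F_{k+1}|\le(\alpha\lambda)^k/\varepsilon)$.

Fix a small $\delta>0$. Put
$$\phi_j=g^j\bigl(C_\delta(\alpha\lambda)^{-k}\theta\bigr)\le\theta,\qquad\Theta_j=\prod_{x\in F_j}\bigl(1-\phi_{k+1-j}(x)\bigr).$$
Among the edges outside $\gamma$ that start in $F_j$, call one a *conflict* if it ends in $F_0\cup\dots\cup F_j$ or has the same end as another. For $j\ge1$, if there are no conflicts, the conditional mean of $\Theta_{j+1}$ is $\Theta_j$, by the definition of $g$. Omitting the factor of a conflict raises this mean by at most $C\varepsilon$. For $j=0$, the side edges and Lemma 2.4(3) bound the conditional mean of $\Theta_1$ by $e^{C\delta\varepsilon\ell}\Pi(\gamma)$, with the same correction.

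A conflict yields a diagram made of $\gamma$ and two branches of length at most $k+1$ whose ends are identified. The branches are allowed except possibly for their last edges. There are $O(k^4)$ such diagrams. By Lemma 2.2, the expected number of conflicts is at most $Ck^4(\alpha\lambda)^{2k}/N$. For small $\delta$, Lemma 2.4(4) now gives
$$\mathbb E\Theta_{k+1}\le C(\alpha\lambda)^{-\ell}e^{-c\varepsilon\ell}+C\tau^{-1}\log^4\tau .$$
Since $\Theta_{k+1}\ge c$ when $|F_{k+1}|\le(\alpha\lambda)^k/\varepsilon$, this proves (4.3).

**Step 3: all sufficiently long cycles reach $\chi$.** Let $S=\{x:x\to\chi\}$, and let $u$ be the $\mu$-measure of the paths of length $\ell$ that avoid $S$. By (4.3), Markov's inequality and $n=o(\ell)$, whp
$$Cu\,(\alpha\lambda)^{\ell+n}\le e^{-c\varepsilon\ell}.$$

Given $\chi$ and $S$, the edges with both ends outside $S$ are still independent with parameter $\alpha$. A closed path of length $a$ avoiding $S$ consists of $b=\lfloor a/(\ell+n)\rfloor$ paths of length $\ell$ avoiding $S$, separated by long gaps. By Lemma 2.1(b), such closed paths have total weight at most $(Cu)^b$. Each cycle is counted $a$ times. So the conditional expected number of allowed cycles of length at least $K\ell$ that avoid $S$ is at most
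$$(\alpha\lambda)^{\ell+n}\sum_{b\ge K/2}e^{-c\varepsilon\ell b}.$$
This tends to $0$ for a large constant $K$.

The reversed statement also holds. So whp all cycles of length at least $K\ell$ in $\omega\cup\chi$ lie in one component. By Step 1, the same is true of $\omega$. Since $K\ell\le L$, (4.2) shows that this component has period $p$ and is not a cycle.

Any other component of positive entropy contains a theta whose three lengths are at most $K\ell$. By Lemma 2.3(2), the expected number of allowed thetas of this kind is at most
$$C(\alpha\lambda)^{3K\ell}\bigl(\ell^3/N+n^3\lambda^{-n/4}\bigr)\le\tau^{o(1)}\bigl(\tau^{-3}+N^{-1/5}\bigr)\to0.\qquad∎$$

*Proof of Theorem 1.2.* Suppose $\tau_n\to\infty$. Every subsequence has a further subsequence along which $\alpha_n$ converges, and there Proposition 4.3 or 4.4 applies.

Conversely, suppose $\tau_n\le\tau_0$ along a subsequence. The event $\mathcal Z_n$ is decreasing, so Theorem 1.3 gives $\mathbb P_{\alpha_n}(\mathcal W_n)\le1-\Psi(\tau_0)+o(1)$ there. The function $\Psi$ is nonnegative and nonincreasing. It is also entire, since $1/\operatorname{Ai}'$ decays faster than exponentially along the imaginary axis. If $\Psi(\tau_0)=0$, then $\Psi$ would vanish on a half-line and hence everywhere, contradicting $\Psi(0)>0$. ∎

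## 5. Remarks

**Remark 5.1.** The deduction of Theorem 1.4 in [11] uses the assertion, in Proposition 2.29 there, that the graphs $G_n$ are uniform expanders. This fails for the full $2$-shift. For even $n$, the words with a majority of zeros form half of $V$, and only $O(|V|/\sqrt n)$ edges leave this set. A spectral gap does not imply uniform expansion for directed graphs; see [15]. Theorem 1.1 establishes the conclusion without that assertion.

**Remark 5.2.** At $\alpha=1/\lambda$, the monotonicity argument of [11, Remark 6.2] shows that $\mathbf h(X_\omega)\to0$ in probability. Theorem 1.3 and Lemma 3.2 show that the entropy is nevertheless positive with limiting probability about $0.3003$, and that it is then of order $\lambda^{-n/3}$.

**Remark 5.3.** Our proofs use the structure of $n$-block graphs, and we make no claim for the more general graph sequences of [11] or for $\mathbb Z^d$-shifts. We have not computed the critical probability that $X_\omega$ is finite, which is the other part of [3, Question 4.4].
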